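\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Trace}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{King's Theorem in Noncommutative Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya and Kontsevich attached a moment map equation to a $*$-algebra with a derivation, a K\"ahler form and a cyclic cochain. We study its solvability for data completed in a von Neumann algebra. For every module with a connection, the infimum of the norm of the moment map equals the maximum of $2\deg F-\deg E$ over subobjects $F\subset E$. In particular, semistability is equivalent to approximate solvability, with no trace, ellipticity or compactness assumed. Under a Rellich condition, stable modules have possibly unbounded solutions. If there is also a trace, such solutions exist exactly on polystable modules and are essentially unique. A Sobolev inequality and a curvature bound make them bounded. We show that the polystable statement is false without compactness.
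\end{abstract}

\maketitle

\section{Introduction}

The main result of Bhattacharya and Kontsevich \cite{BK} is that five algebraic axioms make the gauge action on connections Hamiltonian. The zeros of the moment map, called harmonic forms, include solutions of the King, Hermitian Yang--Mills, vortex, Bogomolny and Nahm equations and of their noncommutative analogues. That paper constructs the equation, but gives no criterion for it to have a solution.

Here we prove such criteria at the level of the axioms, for data completed in a von Neumann algebra. Theorem \ref{thmA} computes the distance from zero to the image of any complex gauge orbit under the moment map, with no further hypothesis. Theorems \ref{thmB} and \ref{thmC} extend King's equivalence between polystability and harmonicity to compact data with a trace. One might hope for this equivalence for all complete data, but Example \ref{bernoulli} disproves it.

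\section{Background and earlier work}

\subsection{Stability and harmonic metrics}
King \cite{Ki}, building on Kempf and Ness \cite{KN}, proved that a quiver representation has a harmonic metric iff it is polystable. The corresponding theorem is due to Donaldson \cite{Do} and Uhlenbeck--Yau \cite{UY} for holomorphic bundles, to Corlette \cite{Co} for flat bundles, to Simpson \cite{Si} for Higgs bundles in any dimension, and to \'Alvarez-C\'onsul and Garc\'ia-Prada \cite{AG} for twisted quiver bundles. These proofs use either finite dimensionality or elliptic theory on a manifold.

The closest abstract framework is that of the lozenge algebras of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP1}, where King's theorem is stated in the finite-dimensional case. Their wider program is described in \cite{HKKP2}. We know of no earlier existence theorem for the general equation of \cite{BK}.

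\subsection{Approximate solutions}
In finite dimensions, the least norm of the moment map on an orbit closure is governed by the most destabilizing one-parameter subgroup; see \cite{GRS}. For bundles on curves this goes back to Atiyah and Bott \cite{AB}. Semistable bundles on compact K\"ahler manifolds have approximate Hermitian--Einstein metrics, by Jacob \cite{Ja} and Li--Zhang \cite{LZ}. Theorem \ref{thmA} is a statement of this kind for the norm dual to the operator norm, which makes sense without a volume form.

\subsection{Sources of the method}
We use Donaldson's functional in the form given by Simpson \cite{Si}, projections of finite energy as subobjects as in \cite{UY}, and the chain rule of Cipriani and Sauvageot \cite{CS}. A destabilizing subobject is usually extracted by compactness. We obtain it instead as the kernel of a \emph{decreasing} limit of solutions of a perturbed equation. Related comparison principles appear in \cite{HKKP1} and in work of Wang, Yang and Yau \cite{WYY}. Our treatment of unbounded solutions is modelled on the $L^1$ theory of scalar elliptic equations \cite{Ben}.

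\section{Setup and results: synopsis}

\subsection{The data}
Following \cite{BK}, a \emph{datum} consists of
\begin{itemize}
\item[\bf(A1)] a unital $*$-algebra $\A$ over $\C$;
\item[\bf(A2)] an $\A$-bimodule $\Omega^1$;
\item[\bf(A3)] a derivation $d:\A\to\Omega^1$;
\item[\bf(A4)] a positive definite Hermitian product on $\Omega^1$, linear in the first argument, with $\la f\alpha g,\beta\ra=\la\alpha,f^*\beta g^*\ra$;
\item[\bf(A5)] a linear functional $\theta$ on $\A$ with $\theta(f^*)=\overline{\theta(f)}$ and
\[\theta([f,g])=\la df,dg^*\ra-\la dg,df^*\ra .\]
\end{itemize}
In the notation of \cite{BK}, $\la\alpha,\beta\ra=\omega(\alpha,\overline\beta)$ and $\theta=-2\sqrt{-1}\,\eta$. We write $df^*$ for $d(f^*)$ and $df\,g$ for $(df)g$.

A purely algebraic datum can have too few Hermitian forms for any existence theorem (Example \ref{trig}). We call a datum \emph{complete} if the following hold.
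\begin{itemize}
\item[\bf(A6)] $\A$ is a weak$^*$ dense unital $*$-subalgebra of a von Neumann algebra $M$ with separable predual. The space $\Omega^1$ is a Hilbert space, and both actions on it extend to normal actions of $M$.
\item[\bf(A7)] Call a sequence $f_k\in\A$ \emph{tame} if $\|f_k\|+\|df_k\|+\|df_k^*\|$ is bounded. If a tame sequence converges weak$^*$ to $f\in M$, then $f\in\A$, $df_k\to df$ weakly, and $\theta(f_k)\to\theta(f)$.
\end{itemize}
Section \ref{basic} explains how to complete a datum. A complete datum is \emph{compact} if every tame sequence has a strongly convergent subsequence. It is \emph{finite} if $M$ has a faithful normal finite trace.

\subsection{Modules and the moment map}
Fix a complete datum. Let $E\ne0$ be a finitely generated projective left $\A$-module with a connection $\nabla:E\to\Omega^1\otimes_\A E$. By Lemma \ref{chain} we can write $E=\A^nP$ with $P=P^*=P^2$. Extend $\nabla$ by any connection on $\A^n(1-P)$, so that $\nabla\phi=d\phi+\phi A$ with $A\in\Mat_n(\Omega^1)$. Put
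\[\B=P\Mat_n(\A)P,\qquad \N=P\Mat_n(M)P,\qquad \mathcal H=P\Mat_n(\Omega^1)P .\]
Thus $\B$ is the endomorphism algebra of $E$, acting on the right. We denote its unit by $1$. Define $D:\B\to\mathcal H$ and $\Theta:\B\to\C$ by
\begin{equation}\label{DTheta}
\begin{aligned}
Du&=du+[u,A],\\
\Theta(u)&=\theta(\Tr u)-\la du,A\ra-\la A,du^*\ra+\la[A,u],A\ra .
\end{aligned}
\end{equation}
Then $\nabla(\phi u)=(\nabla\phi)u+\phi Du$. For $u^*=-u$ we have $\Theta(u)=-2\sqrt{-1}\,H_u$, where $H_u$ is the Hamiltonian of \cite[\S5]{BK}. The theorem of \cite{BK} that the action is Hamiltonian, extended bilinearly, reads
\begin{equation}\label{cocycle}
\Theta([u,v])=\la Du,Dv^*\ra-\la Dv,Du^*\ra .
\end{equation}
So $(\B,\mathcal H,D,\Theta)$ is again a datum. It inherits completeness, compactness and finiteness entry by entry.

The Hermitian forms on $E$ are $(\phi,\psi)\mapsto\phi h\psi^*$, with $h$ in the cone $\PP$ of positive invertible elements of $\B$. We call $h=1$ the \emph{reference form}. If $h=gg^*$ with $g\in\B$ invertible, then $\phi\mapsto\phi g$ carries $h$ to the reference form and $\nabla$ to a new connection. Objects attached to this connection carry a superscript $g$. The moment map of $h$ and its norm are
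\[\mu_h(u)=\Theta^g(g^{-1}ug),\qquad
\|\mu_h\|=\sup\{|\Theta^g(v)|:\ v=v^*\in\B,\ \|v\|\le1\}\in[0,\infty].\]
The form $h$ is \emph{harmonic} if $\mu_h=0$. This is the universal moment map equation of \cite{BK}. Passing to $(D^g,\Theta^g)$, we may take any form as the reference form.

\begin{definition}
The \emph{degree} of $(E,\nabla)$ is $\deg E=\mu_h(1)$, which does not depend on $h$ (Proposition \ref{gauge}). A \emph{subobject} is a direct summand of the module $E$ preserved by $\nabla$. It has the form $Ep$ for a unique projection $p\in\B$, and its degree is that of the induced connection. We call $E$
\begin{itemize}
\item \emph{semistable} if $\deg E=0$ and $\deg F\le0$ for every subobject $F$;
\item \emph{stable} if, in addition, $\deg F<0$ for $F\neq0,E$;
\item \emph{polystable} if it is semistable and generated by its stable subobjects, in the sense that their projections have supremum $1$ in $\N$.
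\end{itemize}
\end{definition}

\subsection{The theorems}

\begin{theorem}\label{thmA}
For every complete datum and every $(E,\nabla)$,
\[\inf_{h\in\PP}\|\mu_h\|=\max_{F\subset E}\,(2\deg F-\deg E),\]
where $F$ runs over all subobjects, including $0$ and $E$. The maximum is attained. In particular, $E$ is semistable iff $\inf_h\|\mu_h\|=0$.
\end{theorem}

Exact solutions can be unbounded even for a line bundle on a torus (Example \ref{loglog}), so we make the following definition.

\begin{definition}
A \emph{generalized harmonic form} is a positive injective self-adjoint operator $h$ affiliated with $\N$ which is the strong resolvent limit of forms $h_k\in\PP$ with $\|\mu_{h_k}\|\to0$.
\end{definition}

This notion does not depend on the reference form, since
\[\bigl(1+g^{-1}h(g^*)^{-1}\bigr)^{-1}=g^*(gg^*+h)^{-1}g.\]
If $h$ and $h^{-1}$ are bounded, then $h$ lies in $\PP$ and is harmonic (Lemma \ref{bounded}).

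\begin{theorem}\label{thmB}
Let the datum be compact.
\begin{itemize}
\item[(a)] Every stable $(E,\nabla)$ has a generalized harmonic form.
\item[(b)] If the datum is also finite, then $(E,\nabla)$ has a generalized harmonic form iff it is polystable. Given two such forms, $E$ is generated by stable subobjects which are pairwise orthogonal for both forms, and on each of which the two forms are proportional.
\end{itemize}
\end{theorem}

For a finite datum we fix a faithful normal tracial state $\tau$ on $\N$ and write $\|u\|_r=\tau(|u|^r)^{1/r}$.

\begin{theorem}\label{thmC}
Let the datum be compact and finite. Suppose that, for some reference form and some $1\le\rho<\kappa<\infty$, all Hermitian $u\in\B$ satisfy
\begin{equation}\label{sobolev}
\|u\|_{2\kappa}\le C(\|u\|_2+\|Du\|),\qquad|\Theta(u)|\le C\|u\|_\rho .
\end{equation}
Then $E$ has a harmonic form iff it is a finite direct sum of stable subobjects. This form is unique up to an automorphism of $(E,\nabla)$.
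\end{theorem}

Section \ref{counter} shows that completeness in Theorem \ref{thmA}, compactness in Theorem \ref{thmB} and the strict inequality $\rho<\kappa$ in Theorem \ref{thmC} cannot be dropped. We do not know whether finiteness is needed in Theorem \ref{thmB}(b). We do not address the conjectures of Nekrasov recorded in \cite{BK}.

\section{The new axioms in basic examples}\label{basic}

\subsection{Completion}
Suppose that {\bf(A1)}--{\bf(A5)} hold on a weak$^*$ dense $\A_0\subset M$. Assume that $\theta$ and the two actions on the Hilbert completion of $\Omega^1$ are normal, and that $d$ is closable from the weak$^*$ to the weak topology. In these topologies, the closure of $\{(f,df,df^*):f\in\A_0\}$ is a graph over a $*$-invariant subspace $\A\subset M$. The product of two such triples, given by the Leibniz rule, is separately continuous, and so are both sides of {\bf(A5)}. Taking limits in one variable at a time, we get a complete datum on $\A$.

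\subsection{Quivers}
Here $\A=\C^{Q_0}$, $\Omega^1=\C^{Q_1}$ and $d=0$. This datum is already complete, compact and finite, and \eqref{sobolev} is automatic. Subobjects are subrepresentations, and $\deg E=\sum_v\theta_v\dim E_v$. Theorem \ref{thmC} is King's theorem.

\subsection{Manifolds}\label{manifold}
Let $X$ be a closed manifold with a smooth positive density. Let $W$ be a Hermitian bundle with a map $T^*X\otimes\C\to W$ that is injective on real covectors, and let $d$ be the de Rham differential followed by this map. Let $\theta$ be a smooth density satisfying {\bf(A5)}. This covers the distributions $\mathcal F$ with $\mathcal F+\overline{\mathcal F}=TX\otimes\C$ of \cite{BK}, for which $W=\mathcal F^*$. Further summands of $W$ give Higgs fields.

The completion is $\A=L^\infty\cap W^{1,2}$, $\Omega^1=L^2(X,W)$. It is finite, and it is compact by Rellich's theorem. For a smooth connection, \eqref{sobolev} holds with $\rho=1$ by the Sobolev inequality. In the K\"ahler case, subobjects of a holomorphic bundle are the weakly holomorphic subbundles of \cite{UY}.

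\section{Formulas for the moment map}

\subsection{Functional calculus}
By {\bf(A7)}, $\B$ is a Banach algebra for the norm $\|u\|+\|Du\|+\|Du^*\|$, and $\Theta$ is bounded for this norm. For Hermitian $s\in\B$, let $x$ and $y$ be left and right multiplication by $s$ on $\mathcal H$. They are commuting Hermitian operators. Let $\nu_s$ be their joint spectral measure at the vector $Ds$. For $f\in C^1(\R)$ put $f^{[1]}(x,y)=(f(x)-f(y))/(x-y)$, extended continuously to the diagonal.

\begin{lemma}\label{chain}
For $f\in C^1(\R)$ we have $f(s)\in\B$ and $Df(s)=f^{[1]}(x,y)Ds$. The algebra $\B$ is closed under inversion in $\N$, and every direct summand of $E$ is $Ep$ for a projection $p\in\B$.
\end{lemma}

\begin{proof}
For polynomials the formula is the Leibniz rule. In general, approximate $f$ in $C^1$ on an interval containing the spectrum and use {\bf(A7)}. Next, $u^{-1}=(u^*u)^{-1}u^*$. Finally, if $\epsilon$ is an idempotent, Kaplansky's formula $p=\epsilon^*\epsilon(1-(\epsilon-\epsilon^*)^2)^{-1}$ gives a projection with $Ep=E\epsilon$.
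\end{proof}

Applied to $\A^n$ with the connection $d$, the lemma gives the presentation $E=\A^nP$ used above. The functional $\Theta$ depends only on $\nabla$ and the Hermitian form. Indeed, two isometric presentations are related, inside their direct sum, by a partial isometry $w$ with $Dw=Dw^*=0$, and \eqref{cocycle} gives $\Theta(w^*uw)=\Theta(u)$.

\subsection{Change of the form and passage to subobjects}
By \eqref{DTheta}, adding $B\in\mathcal H$ to the connection replaces $Du$ and $\Theta(u)$ by
\begin{equation}\label{change}
Du+[u,B],\qquad \Theta(u)-\la Du,B\ra-\la B,Du^*\ra+\la[B,u],B\ra .
\end{equation}

\begin{prop}\label{gauge}
For $h=gg^*$ and $u\in\B$ we have $D^g(g^{-1}ug)=g^{-1}Du\,g$ and
\begin{equation}\label{mu}
\mu_h(u)=\Theta(u)+\la Du,h^{-1}Dh\ra .
\end{equation}
\end{prop}

\begin{proof}
The transported connection corresponds to $B=-a$, where $a=g^{-1}Dg$. Put $v=g^{-1}ug$. The formula for $D^gv$ follows from the Leibniz rule, and \eqref{change} gives
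\[\Theta^g(v)=\Theta(v)+\la D^gv,a\ra+\la a,Dv^*\ra .\]
Since $v-u=[g^{-1}u,g]$ and $g^{-1}u=vg^{-1}$, the identity \eqref{cocycle} gives
\begin{align*}
\Theta(v)-\Theta(u)&=\la D(g^{-1}u),Dg^*\ra-\la Dg,D((g^*)^{-1}v^*)\ra\\
&=\la g^{-1}Du,Dg^*\ra-\la a,Dv^*\ra .
\end{align*}
Here two terms $\la avg^{-1},Dg^*\ra$ have cancelled. Adding the two displays, we get $\Theta^g(v)-\Theta(u)=\la Du,h^{-1}(Dg\,g^*+gDg^*)\ra$.
\end{proof}

Since transports compose, we also have
\begin{equation}\label{transport}
\mu_{gkg^*}(gvg^{-1})=\mu^g_k(v)\qquad(k\in\PP,\ v\in\B).
\end{equation}

For any projection $p\in\B$, with $q=1-p$, the Leibniz rule gives $pDp\,p=qDp\,q=0$. The summand $Ep$ is a subobject iff $pDp=0$, that is, iff $Dp=qDp\,p$.

\begin{prop}\label{sub}
Let $F=Ep$ be a subobject. Let $h\in p\B p$ be a Hermitian form on $F$, with inverse $l\in p\B p$ and moment map $\mu^F_h$. Then
\begin{equation}\label{muF}
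\mu^F_h(pu)=\Theta(u)-\la Du,Dl\,h\ra\qquad\text{for all }u\in\B p .
\end{equation}
In particular,
\begin{equation}\label{degree}
\deg F=\Theta(p)-\|Dp\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Put $\beta=Dp=q\beta p$. If $u=pu$, then $qDu=\beta u$. In particular $qDl\,h=\beta$.

Adding $\beta$ to the connection does not change it on $F$, and makes $p$ parallel. So by \eqref{change}, for $u\in p\B p$,
\[D^Fu=pDu,\qquad\Theta^F(u)=\Theta(u)-\la Du,\beta\ra .\]
As $lD^Fh=-pDl\,h$, formula \eqref{mu} for $F$ gives \eqref{muF} for such $u$.

It remains to treat $u\in q\B p$. Then $u=[u,p]$ and $pDu=-\beta u=0$. Also $\la\beta,Du^*\ra=\la\beta,\beta u^*\ra=0$. Hence \eqref{cocycle} gives $\Theta(u)=\la Du,\beta\ra=\la Du,Dl\,h\ra$, and both sides of \eqref{muF} vanish. Taking $u=h=p$ in \eqref{muF} gives \eqref{degree}.
\end{proof}

\begin{lemma}\label{sum}
Suppose $\deg E=0$. Let $h_j$ be Hermitian forms on finitely many subobjects $F_j=Ep_j$, with inverses $l_j\in p_j\B p_j$. If $l=\sum l_j$ is invertible, then
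\[\|\mu_{l^{-1}}\|\le2\sum_j\|\mu^{F_j}_{h_j}\| .\]
\end{lemma}

\begin{proof}
Put $\alpha_j=Dl_j\,h_j$ and $\alpha=Dl\,l^{-1}$. Since $l_jDp_j=0$, we have $Dl_j=\alpha_jl_j$, and so $\alpha l=\sum\alpha_jl_j$. By \eqref{muF}, for $v\in\B$,
\[\mu^{F_j}_{h_j}(p_jvl_j)=\Theta(vl_j)-\la Dv,Dl_j\ra-\la v\alpha_jl_j,\alpha_j\ra .\]
The same formula holds for $E$ and $l$. Subtracting,
\[\mu_{l^{-1}}(vl)=\sum_j\mu^{F_j}_{h_j}(p_jvl_j)+\sum_j\la v(\alpha_j-\alpha)l_j,\alpha_j-\alpha\ra .\]
Substitute $v=gwg$ with $g=l^{-1/2}$. The identity becomes $\Theta^g(w)=\sigma(w)+\lambda(w)$, where $\lambda$ is a positive functional. Since $\|l_j^{1/2}g\|\le1$, we have $\|\sigma\|\le\sum\|\mu^{F_j}_{h_j}\|$. Finally $\|\lambda\|=\lambda(1)=-\sigma(1)$, because $\deg E=0$.
\end{proof}

\subsection{Two functionals}
Consider the positive continuous functions
\[\psi_0(t)=\frac{e^{-t}-1+t}{t^2},\qquad\psi_1(t)=\frac{1-e^{-t}}{t}.\]
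Lemma \ref{chain} gives $e^{-s}De^s=\psi_1(x-y)Ds$. Therefore
\begin{equation}\label{test}
\mu_{e^s}(f(s))=\Theta(f(s))+\int f^{[1]}(x,y)\,\psi_1(x-y)\,d\nu_s .
\end{equation}

\begin{prop}\label{KN}
The function $\Phi(e^s)=\Theta(s)+\int\psi_0(x-y)\,d\nu_s$ is smooth on $\PP$, and its differential at $h$ is $X\mapsto\mu_h(Xh^{-1})$. It is convex along each path $t\mapsto ge^{tr}g^*$, where $g\in\B$ is invertible and $r\in\B$ is Hermitian.
\end{prop}

\begin{proof}
The set $\PP$ is open and convex in the Banach space of Hermitian elements of $\B$, and $X\mapsto\mu_h(Xh^{-1})$ is a smooth real $1$-form on it. Put $u=Xh^{-1}$, $v=Yh^{-1}$ and $g=h^{1/2}$. By \eqref{mu}, the derivative of $\mu_h(Xh^{-1})$ in the direction $Y$ is
\[\la Du,h^{-1}Dv\,h\ra-\mu_h(uv)=\la D^gu',D^gv'\ra-\Theta^g(u'v'),\]
where $u'=g^{-1}ug$ and $v'=g^{-1}vg$ are Hermitian. This is symmetric in $X,Y$ by \eqref{cocycle}. So the $1$-form is closed, hence exact. By \eqref{transport} and \eqref{test}, its primitive has derivative
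\[\Theta^g(r)+\int\frac{1-e^{-t(x-y)}}{x-y}\,d\nu^g_r\]
along any path $ge^{tr}g^*$. This is nondecreasing in $t$. For $g=1$, its integral over $[0,1]$ is $\Phi(e^r)$.
\end{proof}

The second functional is
\[J(s)=\mu_{e^s}(s)=\Theta(s)+\int\psi_1(x-y)\,d\nu_s .\]
For Hermitian $s\in\N\setminus\B$ we put $J(s)=\Phi(e^s)=+\infty$. A \emph{cutoff} is a bounded real $C^1$ function $f$ with $0\le f'\le1$.

\begin{lemma}\label{J}
\begin{itemize}
\item[(i)] On a norm-bounded set of Hermitian elements of $\B$, both $J(s)$ and $\Phi(e^s)$ are at least $c\|Ds\|^2-C$, with $c>0$. Both are lower semicontinuous along bounded strongly convergent sequences of Hermitian elements of $\N$.
\item[(ii)] For a cutoff $f$ and Hermitian $s\in\B$,
\[J(f(s))\le\mu_{e^s}(f(s)),\qquad\Phi(e^{f(s)})\le\Phi(e^s)-\Theta(s-f(s)).\]
\item[(iii)] Let $q\in\N$ be a projection and $m\in\R$. If $J(Tq)\le-Tm$ for all $T>0$, then $E(1-q)$ is a subobject of degree at least $\deg E+m$.
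\end{itemize}
\end{lemma}

\begin{proof}
(i) The lower bound holds because $\psi_i>0$ and $|\Theta(s)|\le C(\|s\|+\|Ds\|)$. Suppose $s_k\to s$ boundedly and strongly, with one of the functionals bounded above. Then $s_k$ is tame. So $s\in\B$, $\Theta(s_k)\to\Theta(s)$, and $Ds_k\to Ds$ weakly. By normality of the actions, $\psi_i(x_k-y_k)^{1/2}\to\psi_i(x-y)^{1/2}$ strongly. Hence $\psi_i(x_k-y_k)^{1/2}Ds_k\to\psi_i(x-y)^{1/2}Ds$ weakly, and the norm is weakly lower semicontinuous.

(ii) Apply Lemma \ref{chain} and the inequalities $\lambda\psi_1(\lambda t)\le\psi_1(t)$ and $\lambda^2\psi_0(\lambda t)\le\psi_0(t)$, with $\lambda=f^{[1]}(x,y)\in[0,1]$. They hold because their left sides increase with $\lambda$.

(iii) The hypothesis implies $q\in\B$. Put $p=1-q$ and $s=Tq$. Then $Dq=qDq\,p+pDq\,q$, and $x-y$ acts on these two terms as $T$ and $-T$. Thus
\[J(Tq)/T=\Theta(q)+(1-e^{-T})\|qDq\|^2+(e^T-1)\|pDq\|^2 .\]
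Letting $T\to\infty$ gives $pDp=0$ and $\Theta(q)+\|Dp\|^2\le-m$. Now use \eqref{degree}.
\end{proof}

\subsection{Infinite eigenvalues}\label{extended}
An \emph{extended operator} is a symbol $s=\operatorname{artanh}w$, where $w\in\N$ and $-1\le w\le1$. It has a spectral measure on $[-\infty,\infty]$. Let $e_\pm(s)$ be its spectral projections at $\pm\infty$. We write $s_k\to s$ if $\tanh s_k\to\tanh s$ strongly. Then $f(s_k)\to f(s)$ strongly for every cutoff $f$. Strong resolvent convergence of positive operators is the same as convergence of their logarithms in this sense.

For $T>0$ and $L\in\R$, fix a cutoff $f_{T,L}$ equal to $0$ on $(-\infty,L]$ and to $T$ on $[L+2T,\infty)$. In the strong topology,
\begin{equation}\label{ramps}
\lim_{L\to-\infty}f_{T,L}(s)=T(1-e_-(s)),\qquad\lim_{L\to+\infty}f_{T,L}(s)=Te_+(s).
\end{equation}

\section{The least norm of the moment map}

\subsection{Minimizing on an order interval}
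Call a positive functional $\varphi$ on $\B$ \emph{admissible} if it is continuous along tame weak$^*$ convergent sequences and dominates a faithful normal positive functional $\varphi_0$ on $\N$. Faithful normal states exist, and they are admissible.

\begin{lemma}\label{min}
Let $\varphi$ be admissible, $\delta\ge0$ and $R>0$. Then
\[\Phi_\delta(h)=\Phi(h)+\varphi(h)+\delta\varphi(h^{-1})\]
attains its minimum on $\PP_R=\{h\in\PP:e^{-R}\le h\le e^R\}$.
\end{lemma}

\begin{proof}
The infimum is finite by Lemma \ref{J}(i). For $h,h'\in\PP_R$ write $g=h^{1/2}$ and $h'=ge^rg$, and put $k=ge^{r/2}g$. Then $\|r\|\le2R$, so for some $c_R>0$,
\[\tfrac12(h+h')-k=\tfrac12g(1-e^{r/2})^2g\ge c_R(h-h')^2 .\]
Likewise $k^{-1}\le\frac12(h^{-1}+h'^{-1})$. Hence $k\in\PP_R$, and Proposition \ref{KN} gives
\[\Phi_\delta(k)\le\tfrac12\bigl(\Phi_\delta(h)+\Phi_\delta(h')\bigr)-c_R\,\varphi_0((h-h')^2).\]
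A minimizing sequence $h_j$ therefore satisfies $\varphi_0((h_i-h_j)^2)\to0$. Being bounded, it converges strongly. By Lemmas \ref{J}(i) and \ref{chain}, the sequences $h_j^{\pm1}$ are tame. So the terms containing $\varphi$ converge, and the limit is a minimizer by lower semicontinuity.
\end{proof}

The connection is only square integrable, so $\Theta$ need not be bounded for the operator norm. The next lemma removes this difficulty.

\begin{lemma}\label{reference}
There are a reference form and an admissible $\varphi$ such that $|\Theta(v)|\le\varphi(v)$ for all $v\ge0$ in $\B$.
\end{lemma}

\begin{proof}
Let $\varphi_0$ be a faithful normal state, and let $h$ minimize $\Phi+\varphi_0$ on $\PP_1$. Put
\[\ell(X)=\mu_h(Xh^{-1})+\varphi_0(X),\qquad z=\frac{h-e^{-1}}{e-e^{-1}} .\]
Differentiating along line segments shows that $z$ minimizes the Hermitian functional $\ell$ on $\{X\in\B:0\le X\le1\}$. So $\ell$ is bounded for the operator norm, and extends to the $C^*$-closure of $\B$.

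Let $\ell=\ell_+-\ell_-$ be its Jordan decomposition. Since $\|\ell\|=\ell_+(1)+\ell_-(1)$, the minimum $\ell(z)$ equals $-\ell_-(1)$. Hence $\ell_+(z)=\ell_-(1-z)=0$. By the Cauchy--Schwarz inequality,
\[\ell_+(X)=\ell((1-z)X),\qquad\ell_-(X)=-\ell(zX).\]
So $\ell_\pm$ are continuous along tame weak$^*$ convergent sequences. For $g=h^{1/2}$ we have $\Theta^g(v)=(\ell-\varphi_0)(gvg)$. Take $h$ as the reference form, and put $\varphi(v)=(\ell_++\ell_-+\varphi_0)(gvg)$.
\end{proof}

\subsection{A monotone family}
Fix the reference form and $\varphi$ as in Lemma \ref{reference}.

\begin{prop}\label{family}
For each $\delta>0$ there is $h_\delta\in\PP$ such that
\begin{equation}\label{EL}
\mu_{h_\delta}(u)=\delta\varphi(h_\delta^{-1}u)-\varphi(uh_\delta)\qquad(u\in\B).
\end{equation}
If $\delta\le\delta'$, then $h_\delta\le h_{\delta'}$.
\end{prop}

\begin{proof}
Put $W(t)=e^t+\delta e^{-t}$. Choose $R$ with $W'\ge1$ on $[R,\infty)$ and $W'\le-1$ on $(-\infty,-R]$. Choose a cutoff $f$ with $f(t)=t$ on $[-R,R]$ and $|f|\le R+1$. Then $W(t)-W(f(t))\ge|t-f(t)|$, and the positive and negative parts of $t-f(t)$ are $C^1$. By Lemmas \ref{J}(ii) and \ref{reference},
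\[\Phi_\delta(e^s)-\Phi_\delta(e^{f(s)})\ge\Theta(s-f(s))+\varphi(|s-f(s)|)\ge0 .\]
So a minimizer $h_\delta$ on $\PP_{R+1}$ is a minimizer on all of $\PP$. Its Euler--Lagrange equation, extended complex linearly, is \eqref{EL}.

Now write $g=h_\delta^{1/2}$ and $h_{\delta'}=ge^rg$. Let $\chi(t)=-\min(t,0)^2$ and $u=g\chi(r)g^{-1}$. Since $\chi$ is nondecreasing, \eqref{transport} and \eqref{test} give $\mu_{h_{\delta'}}(u)-\mu_{h_\delta}(u)\ge0$. By \eqref{EL} this difference equals
\[\varphi\bigl(g^{-1}\chi(r)(\delta'e^{-r}-\delta)g^{-1}\bigr)+\varphi\bigl(g\chi(r)(1-e^r)g\bigr).\]
Both arguments of $\varphi$ are nonpositive operators. As $\varphi$ is faithful, $\chi(r)(1-e^r)=0$, which means $r\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
For any subobject $F=Ep$, formula \eqref{degree} gives
\[2\deg F-\deg E\le\Theta(2p-1)\le\|\mu_1\| .\]
Any form can serve as the reference form here, so $2\deg F-\deg E\le\inf_h\|\mu_h\|$.

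For the opposite inequality, use the family $h_\delta$ and put $m=\lim_{\delta\downarrow0}\varphi(h_\delta)$. With $g=h_\delta^{1/2}$, equation \eqref{EL} says that
\[\Theta^g(v)=\delta\varphi(g^{-1}vg^{-1})-\varphi(gvg).\]
Taking $v=1$ gives $\delta\varphi(h_\delta^{-1})=\deg E+\varphi(h_\delta)$. Hence $\|\mu_{h_\delta}\|\le\deg E+2\varphi(h_\delta)$, and
\begin{equation}\label{upper}
\inf_h\|\mu_h\|\le\deg E+2m .
\end{equation}

As $\delta\downarrow0$, the operators $h_\delta$ decrease, so they converge strongly. Thus $s_\delta=\log h_\delta$ converges to an extended operator $s$. The cutoff $f=f_{T,L}$ satisfies $f(t)e^{-t}\le Te^{-L}$ and $f(t)e^t\ge T(e^t-e^{L+2T})$. By Lemma \ref{J}(ii) and \eqref{EL},
\[J(f(s_\delta))\le\mu_{h_\delta}(f(s_\delta))\le T\bigl(\delta e^{-L}+e^{L+2T}\bigr)\varphi(1)-Tm .\]
Let $\delta\to0$, and then $L\to-\infty$. Lemma \ref{J}(i) and \eqref{ramps} give $J(T(1-e_-(s)))\le-Tm$ for all $T>0$. By Lemma \ref{J}(iii), $F=Ee_-(s)$ is a subobject with $\deg F\ge\deg E+m$. With \eqref{upper}, this gives $\inf_h\|\mu_h\|\le2\deg F-\deg E$. \qed

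\section{Harmonic forms}

\subsection{Limits of approximate solutions}
Call an extended operator $s$ \emph{balanced} if $J(f(s))\le0$ for every cutoff $f$. This is the analogue of the entropy inequality of \cite{Ben}. By Lemma \ref{J}(i), a limit of balanced operators is balanced. By \eqref{ramps} and Lemma \ref{J}(i),(iii), if $s$ is balanced, then
\begin{equation}\label{ends}
Ee_-(s)\ \text{ and }\ E(1-e_+(s))\ \text{ are subobjects of degree}\ \ge\deg E .
\end{equation}

\begin{lemma}\label{limit}
Let $h_k\in\PP$ satisfy $\|\mu_{h_k}\|\to0$, and put $g_k=h_k^{1/2}$. Let $w_k\in\B$ be Hermitian and bounded in norm, with $\|D^{g_k}w_k\|\to0$. If $s_k=\log(g_ke^{w_k}g_k)$ converges, then its limit is balanced.
\end{lemma}

\begin{proof}
Fix a cutoff $f$. We drop the index $k$; constants do not depend on it. Put $u=f(s)$ and write \eqref{test} as $\mu_{e^s}(u)=\Theta(u)+Q$. We have $0\le f^{[1]}(x,y)\le C/(1+|x-y|)$ and $\max(1,e^{-t})\le(1+|t|)\psi_1(t)$. Therefore
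\[\|Du\|^2+\|e^{-s/2}Du\,e^{s/2}\|^2=\int(f^{[1]})^2(1+e^{y-x})\,d\nu_s\le CQ .\]
The element $b=g^{-1}e^{s/2}$ satisfies $bb^*=e^w$, so $b^{\pm1}$ are bounded. By \eqref{transport} and Proposition \ref{gauge},
\[\mu_{e^s}(u)=\Theta^g(bub^{-1})+\bigl\la b\,e^{-s/2}Du\,e^{s/2}b^{-1},\,e^{-w}D^ge^w\bigr\ra .\]
Hence $|\Theta(u)+Q|\le o(1)(1+\sqrt Q)$. Since $|\Theta(u)|\le C(1+\sqrt Q)$, the numbers $Q$ are bounded, and so $\mu_{e^s}(u)\to0$. Conclude by Lemma \ref{J}(i),(ii).
\end{proof}

Taking $w_k=0$, we see that the logarithm of a generalized harmonic form is balanced, for every choice of reference form.

\begin{lemma}\label{bounded}
A generalized harmonic form $h$ with $\log h$ bounded lies in $\PP$ and is harmonic.
\end{lemma}

\begin{proof}
A cutoff equal to the identity on the spectrum gives $J(\log h)\le0$, so $h\in\PP$. We may then assume $h=1$. Let $v\in\B$ be Hermitian and $g=e^{-v/2}$. Transport by $g$ turns $h$ into $e^v$. So $0\ge J^g(v)=\mu^g_{e^v}(v)=\Theta(v)$, by \eqref{transport}. As $v$ is arbitrary, $\Theta=0$.
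\end{proof}

\subsection{Proof of Theorem \ref{thmB}(a)}
By Theorem \ref{thmA} there are $h_k=e^{s_k}$ with $\|\mu_{h_k}\|\to0$. Fix a faithful normal state $\varphi_0$. Multiplying $h_k$ by positive constants, we arrange $\varphi_0(\tanh s_k)=0$.

By Lemma \ref{J}(ii), $J(\tanh s_k)\le\|\mu_{h_k}\|$, so the sequence $\tanh s_k$ is tame. By compactness we may assume $s_k\to s$. The limit is balanced. By \eqref{ends} and stability, each of $e_\pm(s)$ is $0$ or $1$. The value $1$ is excluded by $\varphi_0(\tanh s)=0$. Thus $s$ is a self-adjoint operator, and $e^s$ is a generalized harmonic form. \qed

\subsection{Proof of Theorem \ref{thmB}(b)}
We use standard facts on a finite von Neumann algebra $\N$; see \cite{Ne}. Its closed densely defined affiliated operators form a complete metrizable topological $*$-algebra under convergence in measure. Injective elements are invertible, and inversion is continuous. On bounded sets this topology is the strong one. On self-adjoint elements it is therefore the strong resolvent topology.

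\subsubsection*{Polystability implies existence}
Since the predual is separable, countably many stable subobjects $F_j=Ep_j$ generate $E$. By (a), each has a generalized harmonic form. Let $l_j$ be its inverse, a positive operator with support $p_j$. After rescaling, $\sum l_j$ converges in measure to an operator $l$. It is injective, since $l\ge l_j$ for all $j$.

Given $k$, approximate $l_1,\dots,l_k$ in measure by inverses of Hermitian forms on $F_1,\dots,F_k$ whose moment maps have total norm less than $1/k$. By Theorem \ref{thmA}, there is also a form on $E$ whose moment map has norm less than $1/k$. Add these $k$ inverses and a small positive multiple of the inverse of the form on $E$. The sum $l^{(k)}$ is invertible in $\B$, and we can arrange that $l^{(k)}\to l$ in measure. By Lemma \ref{sum}, the moment map of $(l^{(k)})^{-1}$ has norm at most $4/k$. So $l^{-1}$ is a generalized harmonic form.

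\subsubsection*{Existence implies polystability}
Let $h_k\to h$ with $\|\mu_{h_k}\|\to0$. Then $E$ is semistable by Theorem \ref{thmA}. Put $g_k=h_k^{1/2}$ and $g=h^{1/2}$, so that $g_k\to g$ in measure.

Let $\mathcal R\subset\N$ be the set of limits in measure of norm-bounded sequences $w_k\in\B$ with $\|D^{g_k}w_k\|+\|D^{g_k}w_k^*\|\to0$. It is a unital $*$-algebra by the Leibniz rule. If $w\in\mathcal R$ is Hermitian with $\|w\|\le1$, then applying a cutoff lets us take $w_k$ Hermitian with $\|w_k\|\le2$. A diagonal argument now shows that the Hermitian unit ball of $\mathcal R$ is closed in measure. So $\mathcal R$ is a von Neumann algebra.

For a projection $p\in\N$, let $\gamma(p)$ be the right support of $pg$:
\[\gamma(p)=gp\,(php+1-p)^{-1}pg .\]
This is a continuous order automorphism of the set of projections, whose inverse is defined in the same way by $g^{-1}$. We claim that
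\begin{equation}\label{lattice}
Ep\text{ is a subobject of degree }0\iff\gamma(p)\in\mathcal R .
\end{equation}

Let $Ep$ be a subobject of degree $0$, and let $\pi_k\in\B$ be the right support of $pg_k$. The formula for $\gamma$ shows that $\pi_k\to\gamma(p)$. Transport by $g_k$ carries $Ep$ to $E\pi_k$, so \eqref{degree} gives $\|D^{g_k}\pi_k\|^2=\Theta^{g_k}(\pi_k)\to0$. Hence $\gamma(p)\in\mathcal R$.

Conversely, let $\pi=\gamma(p)\in\mathcal R$. By Lemma \ref{limit}, $\log(ge^{-t\pi}g)$ is balanced for every $t$. As $t\to\infty$, the operator $ge^{-t\pi}g$ tends in measure to $g(1-\pi)g$, whose kernel projection is $p$. By \eqref{ends} and semistability, $Ep$ is a subobject of degree $0$. This proves \eqref{lattice}.

A subobject $Ep$ of degree $0$ satisfies $\|Dp\|^2=\Theta(p)\le C(1+\|Dp\|)$. By compactness, these projections form a relatively compact set in measure. By \eqref{lattice}, so do the projections of $\mathcal R$. A diffuse summand of $\mathcal R$ would contain a Rademacher sequence of projections at a fixed positive $L^2$ distance from each other. So $\mathcal R$ is atomic and, being finite, is a product of matrix algebras.

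Write $1=\sum\pi_j$ with $\pi_j$ minimal in $\mathcal R$, and put $p_j=\gamma^{-1}(\pi_j)$. By \eqref{lattice} each $Ep_j$ is stable, and $\bigvee p_j=1$. So $E$ is polystable.

\subsubsection*{Uniqueness}
Let $h'=\lim h_k'$ be a second generalized harmonic form. Write $h_k'=g_ke^{r_k}g_k$ and $h'=ge^rg$. Then $w_k=\tanh r_k\to\tanh r$ in measure. Lemma \ref{J}(ii), applied to the connection transported by $g_k$, gives
\[\psi_1(2)\,\|D^{g_k}w_k\|^2\le J^{g_k}(w_k)-\Theta^{g_k}(w_k)\le\|\mu_{h_k'}\|+\|\mu_{h_k}\|\to0 .\]
So $\tanh r\in\mathcal R$, and we can choose the $\pi_j$ with $\pi_je^r=c_j\pi_j$ for constants $c_j>0$. Since $p_jg=p_jg\pi_j$, we get $p_jh'=c_jp_jh$, and $p_ihp_j=0$ for $i\ne j$. \qed

\subsection{Proof of Theorem \ref{thmC}}
Let $E$ be a finite direct sum of stable subobjects. For a form making the sum orthogonal, the projections are parallel, so $\deg E=0$ by \eqref{degree}. By Lemma \ref{sum} and Theorem \ref{thmA}, $E$ is semistable. Hence it is polystable and has a generalized harmonic form $e^s$.

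We bound $s$ by De Giorgi's iteration, using the reference form of \eqref{sobolev}. Put $V(t)=\tau(1_{(t,\infty)}(s))$, and let $w=f_{\epsilon,t}(s)$ with $0<\epsilon\le1$. Since $J(w)\le0$ and $\psi_1\ge\frac12$ on $[-1,1]$,
\[\|Dw\|^2\le2|\Theta(w)|\le C\epsilon V(t)^{1/\rho}.\]
The first inequality of \eqref{sobolev} then gives $\epsilon^2V(t+2\epsilon)^{1/\kappa}\le C\epsilon V(t)^{1/\rho}$. For $t_{j+1}=t_j+2^{1-j}$, this reads
\[V(t_{j+1})\le C\,2^{j\kappa}\,V(t_j)^{\kappa/\rho}.\]
As $\kappa/\rho>1$, we get $V(t_j)\to0$ once $V(t_0)$ is small enough, which holds for large $t_0$. Hence $s\le t_0+4$. The cutoffs $t'\mapsto-f_{\epsilon,t}(-t')$ bound $s$ from below in the same way. By Lemma \ref{bounded}, $e^s$ is harmonic.

For the converse, note that by \eqref{degree} and \eqref{sobolev} every subobject $Ep$ of degree $0$ satisfies
\[\tau(p)^{1/\kappa}\le C(\tau(p)+\Theta(p))\le C\tau(p)^{1/\rho}.\]
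So $\tau(p)\ge c>0$ unless $p=0$. This bound survives a change of reference form, which replaces $p$ by an equivalent projection.

Now take a harmonic form as the reference form, so that $\Theta=0$. By \eqref{degree}, $E$ is semistable, and its subobjects of degree $0$ are the $Ep$ with $Dp=0$. Each of them splits off. By the bound on $\tau(p)$, repeated splitting ends with finitely many stable summands. If $e^s$ is another harmonic form, then $J(s)=0$ forces $Ds=0$. So $e^{s/2}$ is an automorphism of $(E,\nabla)$ carrying one form to the other. \qed

\section{Examples}

\subsection{Quivers over a von Neumann algebra}
Let $(R,\tau)$ be a finite von Neumann algebra with separable predual, and let $Q$ be a finite quiver with real weights $\theta_v$. Take $\A=R^{Q_0}$, $\Omega^1=L^2(R)^{Q_1}$, $d=0$ and $\theta=\bigoplus\theta_v\tau$. For diffuse $R$ this datum is not compact.

A connection on $E=\A$ is a family $A_a\in L^2(R)$. For invertible $g_v\in R$ and an arrow $a:v\to w$, put $S_a=g_v^{-1}A_ag_w$. Theorem \ref{thmA} says that
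\[\inf_g\sum_v\Bigl\|\theta_v+\sum_{a\text{ into }v}S_a^*S_a-\sum_{a\text{ out of }v}S_aS_a^*\Bigr\|_1=\max_p\sum_v\theta_v\,\tau(2p_v-1).\]
The maximum is over projections $p_v\in R$ with $p_vA_a(1-p_w)=0$ for all $a:v\to w$. Thus the obstruction is an exactly invariant family of projections in $R$ itself.

\subsection{Smooth solutions on manifolds}
The next statement requires no integrability, either of the distribution or of the connection.

\begin{prop}
In the setting of \S\ref{manifold}, a smooth bundle with a smooth connection has a smooth harmonic metric iff, over the completion, it is a finite direct sum of stable subobjects.
\end{prop}

\begin{proof}
By Theorem \ref{thmC}, it suffices to show that a harmonic $h\in\PP$ is smooth. Let $\mathcal L$ be the real elliptic operator defined on real functions by $\int\chi\,\mathcal Lf=-\operatorname{Re}\la d\chi,df\ra$. Work in a local unitary frame. Test \eqref{mu} with $u=\chi hB$, where $\chi$ is a real test function and $B$ is a constant Hermitian matrix. The real part gives, weakly,
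\begin{equation}\label{system}
\mathcal L\Tr(Bh)=(dh\,B,\,h^{-1}dh)+O(1+|\operatorname{grad}h|).
\end{equation}
Here $(\cdot,\cdot)$ is the pointwise product, and the remainder is a smooth function of the point, $h$ and $\operatorname{grad}h$.

For $B>0$, the quadratic term is at least $c_B|\operatorname{grad}h|^2$, so $\mathcal L\Tr(Bh)\ge-C_B$. Testing with $u=\chi Bh^{-1}$ gives $\mathcal L\Tr(Bh^{-1})\ge-C_B$ in the same way. Up to smooth summands, these functions are bounded subsolutions. So they have upper semicontinuous representatives for which every point is a Lebesgue point \cite[Ch.~3]{HKM}.

Hence $h$ and $h^{-1}$ have Lebesgue values everywhere, and these are inverse to each other. If $x_k\to x$ and $h(x_k)\to h'$, semicontinuity gives both $h'\le h(x)$ and $h'^{-1}\le h(x)^{-1}$. So $h'=h(x)$, and $h$ is continuous. Finally, \eqref{system} is a diagonal elliptic system whose right side is smooth and grows quadratically in the gradient. Continuous $W^{1,2}$ solutions of such systems are smooth \cite[Ch.~VI]{Gi}.
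\end{proof}

\subsection{Noncommutative spaces}
Let $\Gamma$ be a countable group, and let $b:\Gamma\to K$ be a $1$-cocycle for a unitary representation. Take $\A_0=\C\Gamma$ inside the group von Neumann algebra, and let $\theta$ be a real multiple of the trace. Let $\Gamma$ act on $\Omega^1=K\otimes\ell^2\Gamma$ diagonally on the left and through the second factor on the right, and put $d\gamma=b(\gamma)\otimes\delta_\gamma$. Axiom {\bf(A5)} follows from $\|b(\gamma^{-1})\|=\|b(\gamma)\|$. Since $\|df\|^2=\sum\|b(\gamma)\|^2|f_\gamma|^2$, the completion is compact when $b$ is proper. So Theorem \ref{thmB}(b) applies to every group with the Haagerup property, free groups included.

For noncommutative $\R^{2n}$, let $M$ be the algebra of bounded operators on Fock space, and let $\A_0$ be spanned by $1$ and the finite matrices. Put $df=([z_i,f])_{i\le n}$ with the Hilbert--Schmidt norm, where $z_i$ are the creation operators, and put $\theta=0$. The completion is not finite. It is compact, because $\|z_if\xi\|\le\|f\|\|z_i\xi\|+\|df\|\|\xi\|$ for polynomial $\xi$, and $\sum z_i^*z_i$ has compact resolvent. So Theorems \ref{thmA} and \ref{thmB}(a) apply.

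\subsection{The hypotheses cannot be dropped}\label{counter}

\begin{example}[Completeness]\label{trig}
Let $\A=\Omega^1$ be the trigonometric polynomials on the circle, with $df=f'$ and $\theta=0$. The module $E=\A$ with $A=\cos x$ has no proper nonzero summands, so it is stable. Its Hermitian forms are the positive constants. They all have the same nonzero moment map, so Theorem \ref{thmA} fails for this datum.
\end{example}

\begin{example}[Compactness]\label{bernoulli}
Let $X=\{\pm1\}^{\mathbb Z}$, with the uniform product measure, coordinates $\xi_j$ and shift $S$. Take $\A=L^\infty(X)$ and $\Omega^1=L^2(X)$, with $f\cdot\alpha\cdot g=f\alpha\,(g\circ S)$, $d=0$ and $\theta=0$. This datum is complete and finite.

Let $E=\A$ and $A=e^{\xi_0/2}$. A subobject $Ep$ satisfies $p\le p\circ S$, so $p$ is $0$ or $1$ by ergodicity. Thus $E$ is stable. Formula \eqref{DTheta} gives
\[\|\mu_h\|=\|b_h-b_h\circ S\|_1,\qquad b_h=e^{\xi_0}\,\frac{h\circ S}{h}.\]
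If $h=e^s$ were a generalized harmonic form, then $b_h$ would be invariant, hence equal to a constant $e^c$. The sums $\sum_{0\le j<k}(\xi_j-c)=s-s\circ S^k$ would then form a tight family of random variables. This contradicts the central limit theorem.

The connection $A=1$ has the same subobjects with the same degrees, and for it the reference form is harmonic. So for general complete data, the subobjects and their degrees do not determine whether an exact solution exists.
\end{example}

\begin{example}[The exponent]\label{loglog}
Let $X$ be a flat torus of dimension $N\ge3$, with the de Rham differential. Let $s$ be a real function, smooth away from the origin and equal to $\log\log(1/|x|)$ near it. Then $\Delta s\in L^{N/2}$. Put $\theta(u)=\int u\,\Delta s$. The trivial module of rank one is stable and satisfies \eqref{sobolev} with $\rho=\kappa=N/(N-2)$. By \eqref{mu}, a harmonic form would be a constant multiple of $e^s$, which is unbounded.
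\end{example}

\end{document}
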